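\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dlog}{d\log}
\title{\MakeUppercase{On the Theory of Abelian Functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The determinant formula of \textit{Frobenius} and \textit{Stickelberger} (J.~reine angew.\ Math.~83, p.~175, formula (2); translated in arXiv:2603.27466) is an identity in free arguments $u_0,\dots,u_n$, $v_0,\dots,v_n$. Its analogues in higher genus are determinants indexed by points of a curve, and a recent note of \textit{Hesketh} (arXiv:2611.40921) admits, for $(n,s)$ curves, rows depending on one unrestricted Abelian argument.\footnote{The earlier formulas are those of \textit{Fay}, Theta functions on Riemann surfaces, Lecture Notes in Math.~352, Cor.~2.19; \textit{\^Onishi}, arXiv:math/0105189; and \textit{Nakayashiki}, arXiv:0803.2083. In genus two, \textit{Eilbeck}, \textit{Enolskii} and \textit{Previato} (Lett.\ Math.\ Phys.~63) express a sigma quotient in three free arguments as a polynomial in Kleinian functions.}
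We give here, for every curve, a formula in which all the $u_\alpha$ are unrestricted (I). Our main result is its converse. If the determinant, formed with any indecomposable theta function, is not identically zero and splits off a theta function of $u_0+\dots+u_n$ for a single $n$ and a single choice of the $v_j$, then the abelian variety is a Jacobian (II). From this we deduce the Castelnuovo--Schottky lemma without its hypothesis of general position, excluding only relations that come from abelian subvarieties, and hence the conjecture of \textit{Buchstaber} and \textit{Krichever} for all simple abelian varieties (III). It follows also that the $v_j$ cannot be freed from the curve (IV). The converse depends on a property of iterated residues which has nothing to do with theta functions, and we begin with it.

\medskip

Let $Z$ be a smooth projective variety and $\partial$ a divisor on it with simple normal crossings. The \textit{strata} are $Z$ and the irreducible components of the intersections of components of $\partial$. A form of top degree, possibly with values in a line bundle, whose only poles are simple poles along $\partial$, has on each stratum $T$ an iterated residue $\Res_T$, determined up to sign. This is a form of top degree on $T$ whose only poles are simple poles along smaller strata. If it is not zero, neither is the residue on any stratum containing $T$.

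We call a nonzero meromorphic function on the universal cover \textit{unitary} if the covering transformations multiply it by constants of modulus one. By the maximum principle, a unitary function without zeros and poles is constant. Let $f_1,\dots,f_m$ be unitary, with zeros and poles in $\partial$, let $\eta$ be a holomorphic $k$-form, where $k+m=\dim Z$, and put
\begin{equation}\label{omega}
\Omega=\eta\wedge\dlog f_1\wedge\dots\wedge\dlog f_m .
\end{equation}
For a stratum $T$ of codimension $r$, consider the $r\times m$ matrix of the orders of the $f_j$ along the $r$ components of $\partial$ through $T$. A unimodular change of exponents shows that $\Res_T\Omega=0$ if its rank is less than $r$. Otherwise $\Res_T\Omega$ is a nonzero integer times the restriction of $\eta\wedge\dlog f'_1\wedge\dots\wedge\dlog f'_{m-r}$, where the $f'_l$ are monomials in the $f_j$ whose exponents form a basis of the integral kernel of the matrix. Thus the residue again has the shape \eqref{omega}.

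Suppose that the residues on all strata of dimension $k$ vanish. Then $\Omega$ lies in the step $W_{m-1}$ of the weight filtration on logarithmic forms, so that its class in $H^{k+m}(Z\setminus\partial,\C)$ has weight at most $k+2m-1$. On the other hand $\dlog f_j+\overline{\dlog f_j}=\dlog|f_j|^2$ is exact, so that the class of $\dlog f_j$ lies in $F^1\cap\overline{F^1}$, and that of $\Omega$ in $F^{k+m}\cap\overline{F^m}$. In a mixed Hodge structure $F^p\cap\overline{F^q}\cap W_{p+q-1}=0$, and a global logarithmic form with zero class is zero (\textit{Deligne}, Th\'eorie de Hodge II, Publ.\ Math.\ IH\'ES 40, \S3.2). Hence $\Omega=0$. Applying this to the residues of $\Omega$, we obtain:

\smallskip
(A) \textit{Every stratum on which $\Omega$ has a nonzero residue contains a stratum of dimension $k$ on which it has a nonzero residue.}

\bigskip

Now let $A=\C^g/(\mathbb Z^g+\tau\mathbb Z^g)$ be a principally polarized abelian variety, $\theta$ its Riemann theta function, $\Theta$ the divisor of $\theta$, and $\zeta$ the row of the $g$ partial derivatives of $\log\theta$. For $n\ge1$ put $m=gn$. The determinant to be studied is
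\begin{equation}\label{D}
D=\bigl|\,1,\quad \zeta(u_1+v_j)-\zeta(u_0+v_j),\quad\dots,\quad\zeta(u_n+v_j)-\zeta(u_0+v_j)\,\bigr|_{j=0,\dots,m},
\end{equation}
of order $m+1$, with $u_\alpha,v_j\in\C^g$. For $g=1$ it is the left side of the formula of Frobenius and Stickelberger, with the border removed by subtraction.

Suppose first that $A$ is the Jacobian of a curve $C$. We identify the universal cover of $C$ with the disc or the plane and write the normalized differentials as $\omega_1(p)dp,\dots,\omega_g(p)dp$. Among vectors, a point $p$ of the cover stands for its Abel image in $\C^g$. Let $\Delta$ be Riemann's vector and $E(q,p)=(q-p)+\cdots$ the prime form. There are a holomorphic function $s$ without zeros on the cover and a constant $\kappa\ne0$ such that, for $u=\Delta-q_1-\dots-q_g$,
\begin{equation}\label{fay}
\theta(u+p)=a(q)\,s(p)\prod_kE(q_k,p),\qquad
a(q)=\frac{\kappa\,|\omega_l(q_k)|}{\prod_{k<l}E(q_k,q_l)\prod_k s(q_k)}
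\end{equation}
(\textit{Fay}, l.~c., Cor.~2.17). The function $a$ is everywhere holomorphic, and every $u\in\C^g$ has this form. If also $u'=\Delta-q'_1-\dots-q'_g$, we define the \textit{resultant}
\begin{equation}\label{R}
R(u,u')=a(q)^ga(q')^g\prod_{k,l}E(q_k,q'_l)=a(q')^g\prod_l\frac{\theta(u+q'_l)}{s(q'_l)} .
\end{equation}
By the last expression it depends on the $q_k$ only through $u$, and is entire in $u$. Since $R(u',u)=(-1)^gR(u,u')$, the same is true of $u'$, and by Hartogs' theorem $R$ is an entire function on $\C^g\times\C^g$.

We need the following variant of Fay's determinant formula, in which $m\ge0$ is for the moment arbitrary. Let $\psi(p,q)=\partial_q\log E(q,p)$, let $\omega(q)$ be the row of the $\omega_l(q)$, and put
\begin{equation*}
G_m=\begin{vmatrix}
1&0&1&\dots&1\\
\psi(p_0,q_1)&\omega(q_1)&\psi(p_1,q_1)&\dots&\psi(p_m,q_1)\\
.&.&.&\dots&.\\
\psi(p_0,q_{g+m})&\omega(q_{g+m})&\psi(p_1,q_{g+m})&\dots&\psi(p_m,q_{g+m})
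\end{vmatrix}.
\end{equation*}
Then
\begin{equation}\label{G}
\kappa\,G_m=\theta\Bigl(\Delta+\sum p_j-\sum q_i\Bigr)\,
\frac{\prod_{i<i'}E(q_i,q_{i'})\prod_{j>j'}E(p_j,p_{j'})\prod s(q_i)}{\prod E(q_i,p_j)\prod s(p_j)} .
\end{equation}
For $m=0$ this is \eqref{fay}. For $m>0$ both sides are single-valued functions of $p_m$ on $C$: the left because $\psi(p,q)$ changes along a cycle by a combination of the $\omega_l(q)$, the right by \eqref{fay} and Abel's theorem. Both vanish at $p_0,\dots,p_{m-1}$, and their only poles are simple poles at the $q_i$. For general values of the other variables the divisor $\sum q_i-\sum_{j<m}p_j$ is nonspecial of degree $g$, so the quotient of the two sides does not depend on $p_m$. If we multiply both sides by $q_{g+m}-p_m$ and let $p_m$ tend to $q_{g+m}$, they become the two sides for $m-1$. The quotient is therefore $1$.

Take again $m=gn$, divide the $q_i$ into $n+1$ consecutive groups $q_{\alpha1},\dots,q_{\alpha g}$, and put $u_\alpha=\Delta-\sum_kq_{\alpha k}$ and $v_j=p_j$. Logarithmic differentiation of \eqref{fay} gives\footnote{This way of exchanging the points of a divisor for derivatives of $\log\theta$ goes back to \textit{Fay} (l.~c., Lemma~2.7), and is the one used by \textit{Hesketh}.}
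\begin{equation*}
\psi(p,q_{\alpha k})=-\sum_l\omega_l(q_{\alpha k})\,\zeta_l(u_\alpha+p)+\text{a term independent of }p .
\end{equation*}
The last term is removed by means of the first row of $G_m$. We take the matrix $(\omega_l(q_{\alpha k}))$ out of each group of rows and subtract the first group from the others, which gives $G_m=(-1)^mD\prod_\alpha|\omega_l(q_{\alpha k})|$. On the right of \eqref{G} we substitute, with $a_\alpha=a(q_{\alpha1},\dots,q_{\alpha g})$,
\begin{equation*}
\prod_{k<l}E(q_{\alpha k},q_{\alpha l})\prod_ks(q_{\alpha k})=\frac{\kappa\,|\omega_l(q_{\alpha k})|}{a_\alpha},\qquad
\prod_kE(q_{\alpha k},p_j)=\frac{\theta(u_\alpha+p_j)}{a_\alpha s(p_j)} .
\end{equation*}
Each $a_\alpha$ then occurs to the power $gn$, which is what the $n$ resultants containing $u_\alpha$ require. Consequently:

\smallskip
\textbf{I.} \textit{For every curve of genus $g\ge1$, all $u_0,\dots,u_n\in\C^g$, and all points $v_j=p_j$ of the curve,}
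\begin{equation}\label{main}
D=(-1)^m\kappa^n\,
\frac{\theta\bigl(\sum u_\alpha+\sum p_j-n\Delta\bigr)\prod_{\alpha<\beta}R(u_\alpha,u_\beta)\prod_{j>j'}E(p_j,p_{j'})\prod s(p_j)^n}{\prod\theta(u_\alpha+p_j)} .
\end{equation}

For $g=1$ the same proof allows $\theta=\sigma$, $E(q,p)=\sigma(q-p)$, $\Delta=0$, $s=1$, $\kappa=-1$. Then $R(u,u')=\sigma(u'-u)$, and \eqref{main} is the formula of Frobenius and Stickelberger, sign included.

The two limits taken in their paper can now be taken in any genus. Dividing by $\prod_{j>j'}(p_j-p_{j'})$ and letting all $p_j$ tend to $p$, we get the analogue of \textit{Hermite}'s formula,
\begin{equation}\label{hermite}
\bigl|\partial_p^{\,j}\bigl(\zeta_l(u_\alpha+p)-\zeta_l(u_0+p)\bigr)\bigr|
=\gamma\,\frac{\theta\bigl(\sum u_\alpha+(m+1)p-n\Delta\bigr)\prod_{\alpha<\beta}R(u_\alpha,u_\beta)}{\prod\theta(u_\alpha+p)^{m+1}} .
\end{equation}
Here $\gamma=(-1)^m\kappa^n\,1!\,2!\cdots m!\;s(p)^{n(m+1)}$, the rows belong to $j=1,\dots,m$, and the columns to $\alpha=1,\dots,n$, $l=1,\dots,g$. The entries are Abelian functions. By \eqref{R} we have $R(u,u+hw)=h^g\rho_w(u)+O(h^{g+1})$ for any vector $w$, with $\rho_w$ entire. Putting $u_\alpha=u+\alpha hw$ and letting $h$ tend to zero, we get the analogue of \textit{Kiepert}'s formula,
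\begin{equation}\label{kiepert}
\bigl|\partial_p^{\,j}\partial_w^{\,\alpha}\zeta_l(u+p)\bigr|
=\gamma\,(1!\,2!\cdots n!)^g\,\frac{\theta\bigl((n+1)u+(m+1)p-n\Delta\bigr)\,\rho_w(u)^{n(n+1)/2}}{\theta(u+p)^{(n+1)(m+1)}} .
\end{equation}

\bigskip

We turn to the converse. From now on $(A,\Theta)$ is any indecomposable principally polarized abelian variety of dimension $g\ge2$, so that $\Theta$ is irreducible. Fix $v_0,\dots,v_m$. Suppose that $D$ is not identically zero, but vanishes whenever $u_0+\dots+u_n$ lies on a certain ample effective divisor $N$. We may take $N$ reduced, and we write $\varphi$ for the section of $\mathcal O(N)$ which defines it.

Let $\theta_j$ be the theta function with real characteristics whose divisor is $\Theta_j=\Theta-v_j$. It differs from $\theta(u+v_j)$ by the exponential of a linear function, and $h_j=\theta_j/\theta_0$ is unitary. The $\Theta_j$ are distinct, for otherwise $D$ would have two equal rows. Choose a smooth projective $X$ and a morphism $\pi:X\to A$ which is an isomorphism outside $\bigcup\Theta_j$, and under which the preimage of this divisor has simple normal crossings. The strata of $X^{n+1}$ are the products $X_0\times\dots\times X_n$ of strata of $X$. Let $S:X^{n+1}\to A$ be the sum $u_0+\dots+u_n$, let $\eta$ be the pullback by $S$ of the standard $g$-form of $A$, and put
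\begin{equation*}
t_j=h_j(u_0)\cdots h_j(u_n),\qquad \Omega=\eta\wedge\dlog t_1\wedge\dots\wedge\dlog t_m .
\end{equation*}
Using $S,u_1,\dots,u_n$ as coordinates, one sees that $\Omega$ is $\pm D$ times the standard top form of $A^{n+1}$. Every stratum of codimension one is mapped by $S$ onto $A$, so $S^*N$ is reduced and contains none of them. Our hypothesis therefore says that \textit{the form $\Omega/\varphi$, like $\Omega$, has no poles except simple ones along the strata.} (We write $\varphi$ also for $S^*\varphi$.) On every stratum $\Res\Omega=\varphi\Res(\Omega/\varphi)$.

Call a stratum $T=X_0\times\dots\times X_n$ \textit{active} if $\dim T=g$ and $\Res_T\Omega\neq0$. By (A) such strata exist. On an active stratum $\Res_T\Omega$ is a constant multiple of $\eta$, so that $S:T\to A$ is generically finite and surjective. Let $T'\subset T$ be a prime divisor which is mapped onto a component of $N$. At a general point of $T'$, with local equation $z=0$, the function $\varphi$ is $z^r$ times a unit for some $r\ge1$, and the Jacobian of $S$ vanishes to the order $r-1$ exactly. Hence $\eta/\varphi$ has a pole along $T'$. This shows:

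\smallskip
(B) \textit{A prime divisor $T'$ of an active stratum which is mapped onto a component of $N$ is itself a stratum, and $\Res_{T'}(\Omega/\varphi)\ne0$.}
\smallskip

Such a $T'$ thus arises from $T$ by replacing one factor by a divisor in it. We assert further:

\smallskip
(C) \textit{For every $\alpha$ with $\dim X_\alpha>0$, some such $T'$ arises from the factor $X_\alpha$.}
\smallskip

To see this, assign to a general $e\in A$ the sum of the points $\pi(x_\alpha)$, taken over all $x=(x_0,\dots,x_n)\in T$ with $S(x)=e$.\footnote{This is the endomorphism which \textit{Morikawa} and \textit{Matsusaka} attach to two cycles of complementary dimension; see \textit{Birkenhake} and \textit{Lange}, Complex abelian varieties, \S5.4.} This rational map of $A$ to itself is an endomorphism followed by a translation. Its differential
\begin{equation*}
P=\sum_{S(x)=e}P_x,\qquad P_x=dS_x\circ\mathrm{pr}_\alpha\circ(dS_x)^{-1},
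\end{equation*}
is therefore a constant matrix; here $\mathrm{pr}_\alpha$ is the projection of the tangent space of $T$ onto that of $X_\alpha$. Each $P_x$ has trace $\dim X_\alpha$, so $P\ne0$. Now let $e$ tend to a general point $e_0$ of any component of $N$. The points $x$ then tend to general points of divisors $T'$ as in (B). If (C) were false, the local equation $z$ of each of these could be chosen independent of $x_\alpha$. Then the derivatives of $\varphi$ along $X_\alpha$ would be $O(|z|^r)$, while $(dS_x)^{-1}=O(|z|^{1-r})$, so that $d\varphi_e\circ P_x\to0$. Thus $d\varphi_{e_0}\circ P=0$, and $N$ would be invariant under the translations by the image of $P$. This is impossible for an ample divisor, and (C) is proved.

Among the active strata choose $T=X_0\times\dots\times X_n$ so that the sequence of the $\dim X_\alpha$ is lexicographically least. \textit{Then $X_0,\dots,X_{n-1}$ are points, and $X_n=X$.} For otherwise let $\alpha<n$ be the first index with $\dim X_\alpha>0$, and let $X'_\alpha\subset X_\alpha$ be a divisor given by (C). By (B), the form $\Omega/\varphi$ has a nonzero residue on the corresponding $T'$, and hence on the larger stratum
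\begin{equation*}
X_0\times\dots\times X_{\alpha-1}\times X'_\alpha\times X\times\dots\times X .
\end{equation*}
Since the last factor is $X$, the section $\varphi$ does not vanish identically there, and so $\Omega$ too has a nonzero residue. By (A) this stratum contains an active one, contrary to the choice of $T$.

For this $T$ the map $S$ is $\pi$ followed by a translation. It follows at once from (B) that every component of $N$ is a translate of $\Theta$.

We next replace the point $X_{n-1}$ by a curve. Since $T$ is active, the orders of $h_1,\dots,h_m$ along the $m$ divisors which cut out $X_0,\dots,X_{n-1}$ form a nonsingular matrix. Let $f_1,\dots,f_g$ be a basis of the monomials in the $h_j$ which have order zero along the divisors through $X_0,\dots,X_{n-2}$; for $n=1$ take $f_l=h_l$. Their orders along the $g$ divisors through $X_{n-1}$ again form a nonsingular matrix, so that
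\begin{equation}\label{rank}
\dlog f_1\wedge\dots\wedge\dlog f_g\ne0\quad\text{on }X .
\end{equation}
There is accordingly a constant one-form $\xi$ on $A$ with $\xi\wedge\dlog f_1\wedge\dots\wedge\dlog f_{g-1}\ne0$. By (A), applied now to $X$, there is a stratum $\widetilde C$ of dimension one on which this form has a nonzero residue. Its image $C=\pi(\widetilde C)$ is a curve, because $\xi$ does not vanish on $\widetilde C$. The orders of the $f_l$ along the $g-1$ divisors through $\widetilde C$ form a matrix of rank $g-1$; let $f$ be the monomial which generates its kernel. As a nontrivial monomial in the $h_j$, it has a zero or a pole along the strict transform $\widetilde\Theta_j$ of some $\Theta_j$. Hence the matrix of orders belonging to the stratum
\begin{equation*}
X_0\times\dots\times X_{n-2}\times\widetilde C\times\widetilde\Theta_j
\end{equation*}
is nonsingular. Moreover $\eta$ is not zero on this stratum, since $C+\Theta_j=A$. It is therefore active. Its last factor has dimension $g-1>0$, so by (C) there is a subvariety $W\subset\Theta_j$ of dimension $g-2$ such that $C+W$ is a translate of a component of $N$, and thus of $\Theta$.

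Now an indecomposable principally polarized abelian variety whose theta divisor is the sum of a curve and a subvariety of codimension two is the Jacobian of that curve (\textit{Schreieder}, Theta divisors with curve summands and the Schottky problem, Math.\ Ann.~365, Theorem~1). We have proved:

\smallskip
\textbf{II.} \textit{Let $(A,\Theta)$ be indecomposable of dimension $g\ge2$. Suppose that, for one $n\ge1$ and one system $v_0,\dots,v_{gn}$, the determinant $D$ is not identically zero, but vanishes whenever $u_0+\dots+u_n$ lies on an ample effective divisor $N$. Then $(A,\Theta)$ is the Jacobian of a smooth curve, and every component of $N$ is a translate of $\Theta$.}
\smallskip

By I every Jacobian has this property, for every $n$. For $n=1$ the criterion uses only $g+1$ points.

\bigskip

We apply II to addition formulas. Let $v_0,\dots,v_k$ be distinct points of $A$, with $\theta_j,h_j,t_j$ as before, and write $e=u_0+\dots+u_n$. Suppose that for general $e$ there is a linear relation
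\begin{equation}\label{add}
\sum_{j=0}^kc_j(e)\,\theta_j(u_0)\cdots\theta_j(u_n)=0,
\end{equation}
and that it is \textit{minimal}, in the sense that no proper subset of the points satisfies one. Let $K$ be the Kummer map, given by $|2\Theta|$. For $n=1$ the existence of a relation means, by Riemann's addition theorem, that the points $K(z+v_j)$ are linearly dependent for every $z$. Buchstaber and Krichever conjectured that such a dependence of $g+2$ points characterizes Jacobians.\footnote{\textit{Buchstaber} and \textit{Krichever}, Internat.\ Math.\ Res.\ Notices 1996, p.~505. \textit{Grushevsky} (Asian J.\ Math.~8, corrected in arXiv:math/0503026) proved this under the assumption that the $K(z+v_j)$ span a space of dimension $g+1$ at one of the points $z=-(v_i+v_l)/2$. The Castelnuovo--Schottky lemma of \textit{Pareschi} and \textit{Popa} (J.~reine angew.\ Math.~615, Theorem~A) proves it under the assumption that any $g$ of the points lie on a translate of $\Theta$ avoiding any prescribed further one. Under that assumption they also obtain the bound in III, and its case of equality, for every $n$. \textit{Gulbrandsen} and \textit{Lahoz} (arXiv:1004.1495) extend their lemma to finite schemes. In passing to trisecants below we follow Pareschi and Popa.}

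We normalize $c_0=1$. By minimality and Cramer's rule the $c_j$ are then uniquely determined unitary functions, with multipliers inverse to those of the $h_j$. Their divisors can be written $N_j-N_0$, where $N_0,\dots,N_k$ are effective, algebraically equivalent, and have no component common to all.

Call the relation \textit{degenerate} if all $c_j$ are constant along the cosets of some abelian subvariety $B\ne0$. In that case the bundles $\mathcal O(\Theta_j-\Theta_0)$ are trivial on $B$, so that all $v_j-v_0$ lie in the abelian subvariety complementary to $B$. Suppose the relation is not degenerate. Then the $N_j$ are ample. For otherwise they would all miss the general coset of some $B\ne0$, and on it the $c_j$ would be constant.

The functions $\mu_j=c_j(e)t_j$ are single-valued on $A^{n+1}$, and $\mu_1+\dots+\mu_k=-1$. We show that the map $(e,\mu_1,\dots,\mu_k)$ is generically finite.\footnote{The argument is modelled on the one used for the dimension of a sum of subvarieties; see \textit{Debarre}, Complex tori and abelian varieties, Ch.~8.} Differentiating with respect to $u_\alpha$, we obtain an equality of linear forms on $\C^g$,
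\begin{equation}\label{ell}
\sum_{j=1}^k\mu_j\,\dlog h_j(u_\alpha)=-\ell,\qquad \ell=\sum_{j=1}^k\mu_j\,\dlog c_j(e).
\end{equation}
By minimality $\mu_1,\dots,\mu_k$ satisfy no homogeneous linear relation with coefficients depending on $e$ alone. Since \eqref{add} is not degenerate, it follows that $\ell$ does not vanish identically on the tangent space of any $B\neq0$. There are only countably many $B$. So at a very general point of $A^{n+1}$ the values $\mu_1,\dots,\mu_k$ are linearly independent over $\mathbb Q$, and $\ell$ vanishes on the tangent space of no $B\ne0$. Suppose that through this point there passed an irreducible curve on which $e$ and the $\mu_j$, and so also $\ell$, were constant. Choose $\alpha$ so that $u_\alpha$ varies on it, and pull \eqref{ell} back to its normalization. The right side has no residues. Therefore, by the independence of the $\mu_j$, none of the $h_j(u_\alpha)$ has a zero or a pole, and all are constant. Then $\ell$ vanishes on the curve described by $u_\alpha$, and hence on the abelian subvariety generated by its differences, which is a contradiction.

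The image of our map thus has dimension $g+m$. It lies in the product of $A$ with a hyperplane of $\C^k$, whence $k\ge m+1$. If $k=m+1$, then $e,\mu_1,\dots,\mu_m$ are independent, and the determinant $D$ of $v_0,\dots,v_m$ is not identically zero. But when $e$ is a general point of a component of $N_{m+1}$, the relation \eqref{add}, cleared of denominators, connects $1,t_1,\dots,t_m$ alone, and so $D$ vanishes. By II, therefore, $A$ is a Jacobian.

For $n=1$ and $k=g+1$ we can also locate the points. Choose $\pi:X\to A$ so that the divisors $\pi^*\Theta_0,\dots,\pi^*\Theta_{g+1}$, after removal of their common part, leave divisors $M_j$ without a common point. These have one numerical class $M$. The map $\lambda=(\theta_0:\dots:\theta_{g+1})$ is holomorphic on the universal cover of $X$. Since the $h_j$ are unitary, the pullback of the Fubini--Study form by $\lambda$ descends to $X$, where it represents $M$. By \eqref{rank} we have $M^g>0$. If $Y$ is a subvariety of positive dimension with $M^{\dim Y}\cdot Y>0$, then some $M_j$ does not contain it, and every such $M_j$ cuts out on it a component with the same positivity. Hence \textit{any $r\le g$ of the $M_j$ contain a subvariety $Y$ of dimension $g-r$ with $M^{g-r}\cdot Y>0$}.

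Take $r=g$. For any $i\ne j$ we find a point of $X$, with image $x_{ij}$ in $A$, at which all coordinates of $\lambda$ other than the $i$th and $j$th vanish. When $u_0$ tends to this point, \eqref{add} keeps at most two terms, and it cannot keep only one. So $c_i(e)/c_j(e)$ is a constant multiple of $\theta_j(e-x_{ij})/\theta_i(e-x_{ij})$, that is,
\begin{equation}\label{Nij}
N_i-N_j=[\Theta_j+x_{ij}]-[\Theta_i+x_{ij}] .
\end{equation}
The $N_j$ are thus reduced, they have the same number $\nu$ of components, and any two differ in exactly one component. Sets of $\nu$ elements related in this way either have $\nu-1$ elements in common or lie in one set of $\nu+1$ elements. In the second case some prime divisor would lie in all the $N_j$ but one, and along it \eqref{add} would have a single term. The first case therefore holds, and $\nu=1$. Now \eqref{Nij} shows that $N_j$ is the translate of $\Theta$ by $v_j+b$, with $b$ independent of $j$. A unitary function is determined by its divisor up to a constant factor, so the relation reads
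\begin{equation}\label{cubic}
\sum_ja_j\,\theta_j(u_0)\,\theta_j(u_1)\,\theta_j(b-u_0-u_1)=0
\end{equation}
with constants $a_j\ne0$.

Next take $r=g-1$. For any three indices $i,j,l$ we find a curve $Y\subset X$ on which $\lambda$ is not constant and its other coordinates vanish. By \eqref{cubic} the points $K(z+v_i)$, $K(z+v_j)$, $K(z+v_l)$ are collinear whenever $2z\in b-\pi(Y)$. Here $\pi(Y)$ is a curve. For if it were a point, the three would satisfy two independent relations and would coincide, whereas $K$ identifies only opposite points. By the criterion of \textit{Gunning} and \textit{Welters} (\textit{Welters}, Ann.\ of Math.~120, p.~497, Theorem~0.5), if for three distinct points the set of such $2z$ has positive dimension, then it is a smooth irreducible curve embedded in $A$ as in its Jacobian. We call such a curve an Abel curve. Since $Y$ meets $M_l$, there is a point of $Y$ at which $K(z+v_i)=K(z+v_j)$, that is, $2z=-v_i-v_j$; and likewise for the other two pairs. So the Abel curve $b-\pi(Y)+v_i+v_j+v_l$ passes through $v_i,v_j,v_l$.

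Let $C$ be an Abel curve through $v_0,v_1,v_2$. By Torelli's theorem all Abel curves are translates of $\pm C$. Two distinct effective divisors of degree two on $C$ are equivalent only if they belong to a hyperelliptic pencil. From this it follows that the only Abel curves through $v_0,v_1$ are $C$ and $v_0+v_1-C$, and that they coincide if they have a third point in common. A point $v_j$ outside $C$ therefore has the form $v_0+v_1-p=v_0+v_2-q$, with $p,q\in C$ and $p\ne v_1$. Then $v_1+q$ and $v_2+p$ are distinct and equivalent, so that $C$ is hyperelliptic and $p$ is conjugate to $v_2$. Hence at most one $v_j$ lies outside $C$. By \eqref{add} this one lies on every translate of $\Theta$ which contains $C$. But by the Riemann--Roch theorem the intersection of these translates is $C$. Thus all the $v_j$ lie on $C$, and we have:

\smallskip
\textbf{III.} \textit{Let $(A,\Theta)$ be indecomposable of dimension $g\ge2$, and let distinct points $v_j$ satisfy a minimal relation \eqref{add} which is not degenerate; the latter condition holds whenever they do not lie in a translate of a proper abelian subvariety. Then there are at least $gn+2$ points. If there are exactly $gn+2$, then $(A,\Theta)$ is a Jacobian, and if moreover $n=1$, the points lie on an Abel curve.}

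\textit{In particular, if $A$ is simple and the images $K(z+v_j)$ of $g+2$ distinct points are linearly dependent for every $z$, then $(A,\Theta)$ is a Jacobian and the points lie on an Abel curve.}
\smallskip

The last statement follows by passing to a minimal dependent subset. The degenerate relations must indeed be excluded. If $A$ contains an elliptic curve of degree two with respect to $\Theta$, then any five points of that curve have dependent images $K(z+v_j)$ for all $z$, because $2\Theta$ has degree four on it. The indecomposable $A$ of this kind depend on $1+g(g-1)/2$ moduli, which exceeds $3g-3$ for $g\ge6$, so they are not all Jacobians.

\bigskip

We return finally to the range of the arguments $v_j$ in \eqref{main}. Let $V\subset\C^g$ be a set of at least $g+2$ points, distinct in $A$. Suppose that for $n=1$ and any distinct $v_0,\dots,v_g\in V$ there is an identity of the shape \eqref{main},
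\begin{equation}\label{shape}
D\,\prod\theta(u_\alpha+v_j)=\varepsilon\,\theta(u_0+u_1+w)\,Q(u_0,u_1),
\end{equation}
where $\varepsilon\ne0$ and $w$ depend only on the $v_j$, and $Q$ is a nonzero meromorphic function which does not depend on them. For $g+2$ points of $V$ form the $g+2$ rows of \eqref{D}, and multiply the $j$th by $\theta(u_0+v_j)\theta(u_1+v_j)$. The maximal minors of this matrix, taken with alternating signs, annihilate its first column. After division by $Q$ this is a relation \eqref{add}, and it is minimal because none of the determinants $D$ is zero. Its coefficient $c_1$ has nontrivial multipliers and so is not constant. The divisor of $c_1$ is therefore the difference of two distinct translates of $\Theta$, and the relation is not degenerate. By III any $g+2$ points of $V$ lie on an Abel curve, and three of them determine that curve. Together with I this gives:

\smallskip
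\textbf{IV.} \textit{On an indecomposable $(A,\Theta)$ of dimension $g\ge2$, an identity \eqref{shape} holds for a set $V$ of at least $g+2$ points if and only if $(A,\Theta)$ is a Jacobian and $V$ lies on an Abel curve.}
\smallskip

Thus for $g\ge2$ the restriction of the $v_j$ to the curve in \eqref{main} cannot be relaxed. We have not decided whether the single instance assumed in II, which already makes $A$ a Jacobian, also forces its $gn+1$ points onto one Abel curve.

\end{document}
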